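\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\crem}{c}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\hc}{\widehat{\crem}}
\newcommand{\Calc}{\mathcal{C}}
\newcommand{\Cale}{\mathcal{E}}
\newcommand{\Calp}{\mathcal{P}}
\newcommand{\Calq}{\mathcal{Q}}
\newcommand{\Calr}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Growth and invariants of the Cremona-cubes maps]{Growth and invariants of the Cremona-cubes maps: a short proof}
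\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graffeo and Gubbiotti proved that composing the standard Cremona
transformation of $\Pj^3$ with an element of the Cremona-cubes group gives a
map which is \textit{(A)} integrable, \textit{(B)} periodic, or \textit{(C)}
non-integrable, with two, three, or one invariants respectively. We give a
short proof of their theorem which uses no blow-ups, no enumeration of group
elements and no computer algebra. One recurrence gives the degrees in all
three cases, and one family of twelve quadrics gives the invariants in cases
\textit{(A)} and \textit{(C)}. B\'ezout's theorem shows that there are no
further independent invariants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this note is a finite family of cubic birational self-maps of
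the complex projective space $\Pj^3$, built from the \emph{standard Cremona
transformation}
\begin{equation}
  \crem_3\colon [x_1:x_2:x_3:x_4]\longmapsto
  [x_1^{-1}:x_2^{-1}:x_3^{-1}:x_4^{-1}].
\end{equation}
Let $\Cale=\{e_1,\dots,e_4\}$ be the set of coordinate points. The fixed
points $[s_1:s_2:s_3:s_4]$ of $\crem_3$, where $s_i=\pm1$, form two sets of
four: $\Calp$, on which $s_1s_2s_3s_4=-1$, and $\Calq$, on which
$s_1s_2s_3s_4=1$. We call $\Cale,\Calp,\Calq$ the three \emph{tetrahedra} and
write $\Calr$ for their union. The \emph{Cremona-cubes group} is
\begin{equation}
  \Calc=\{g\in\PGL(4,\C)\mid g\cdot\Calr\subseteq\Calr\}.
\end{equation}
Graffeo and Gubbiotti \cite{GG} introduced it because the discrete Euler top
of Hirota and Kimura \cite{HK} is projectively conjugate to $g\circ\crem_3$
for a suitable $g\in\Calc$. Two definitions are needed to state their result.

\begin{definition}[\cite{BV}]
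Write a rational map $f\colon\Pj^3\dashrightarrow\Pj^N$ as a tuple of forms of
equal degree with no common factor. This degree is $\deg f$. For
$\Phi\in\Bir(\Pj^3)$ put $d_n=\deg\Phi^n$. The \emph{algebraic entropy} of
$\Phi$ is $\lim_{n\to\infty}\frac1n\log d_n$, and $\Phi$ is \emph{integrable}
when it is zero.
\end{definition}

\begin{definition}[\cite{GG}]
A linear system $\Sigma$ is \emph{covariant} if, for some divisor $D$, the
rule $W\mapsto(\Phi^{-1})^*W-D$ is an automorphism of $\Sigma$. An
\emph{invariant} is a rational function $R$ with $R\circ\Phi=R$.
\end{definition}

We prove the main theorem of \cite{GG} in the following form, where $\varphi$
is the golden ratio.

\begin{theorem}
\label{thm:main}
Let $g\in\Calc$, and let $\Phi=g\circ\crem_3$ or $\Phi=\crem_3\circ g$. Then
$|\langle g\rangle\cdot\Cale|=4k$ with $k\in\{1,2,3\}$, and the following
holds.
\begin{itemize}
\item[\textit{(A)}] If $k=2$, then $d_n=2n^2+1$, so $\Phi$ is integrable. It
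has a covariant net of quadrics and exactly two functionally independent
invariants. Its field of invariants is determined by its action on
$\Calr\setminus(\langle g\rangle\cdot\Cale)$.
\item[\textit{(B)}] If $k=1$, then $\Phi$ has finite order and $d_n$
alternates between $1$ and $3$. It has a covariant five-dimensional linear
system of quadrics and three functionally independent invariants.
\item[\textit{(C)}] If $k=3$, then
$d_n=\frac85(\varphi^{2n}+\varphi^{-2n})-\frac15(-1)^n-2$, so $\Phi$ has
entropy $2\log\varphi$ and is not integrable. It exhibits late confinement.
It has a covariant pencil of desmic surfaces and, up to functional dependence,
exactly one non-constant invariant.
\end{itemize}
\end{theorem}

\begin{remark}
\label{rem:terms}
Functional independence means that the differentials are linearly independent
at a general point. This is the sense in which the invariants listed in
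\cite{GG} are independent, and it is equivalent to algebraic independence.
\emph{Late confinement} means that each plane contracted by $\Phi$ reappears
as a surface, but later than in the integrable case: it passes through three
points instead of two. A \emph{desmic pencil} is a pencil of quartics with
three members each consisting of four planes in general position.
\end{remark}

In \cite{GG} the degrees come from the action of $\Phi$ on the cohomology of
three different blow-ups of $\Pj^3$, a method developed for such maps by
Bedford and Kim \cite{BK}. An exposition is given in \cite{AGS}. The
invariants are then tabulated class by class, partly with computer algebra,
and a second invariant in case \textit{(C)} is excluded by appeal to
\cite{Bellon}. Alonso, Suris and Wei \cite{ASW} compute degrees by following
the vanishing orders of polynomials along orbits. They obtain $2n^2+1$ for the
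Euler top from a system of recurrences for the degree and eight such orders.
Related counting methods are due to Halburd \cite{Halburd} and Takenawa
\cite{Takenawa}.

Our computation of the degrees is a shortened form of the idea in \cite{ASW}.
We apply the classical degree formula for $\crem_3$ (see \cite{Hudson}) once
forwards and once backwards, and never need the vanishing order at an
individual point. The larger saving concerns the invariants. We regard the
tetrahedra as orthonormal bases and attach a quadric to each point of $\Calr$.
The group permutes these quadrics, so symmetric functions replace the tables.
The three bases are formed by the short roots of $F_4$, whose relation to the
desmic pencil of Stephanos and Humbert is explained by Manivel \cite{Manivel}.
The covariant systems themselves are those found in \cite{GG}. No result of
these papers is assumed: we use only textbook facts, chiefly the theorems of
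B\'ezout and Bertini and the connectedness of complete intersection curves
\cite{Hartshorne}.

The note is organised as follows. \textsc{Sections~\ref{sec:cremona}}
and~\ref{sec:group} contain the facts we need about $\crem_3$ and $\Calc$. The
proof of Theorem~\ref{thm:main} occupies \textsc{Section~\ref{sec:entropy}}
(growth and confinement), \textsc{Section~\ref{sec:covariants}} (covariance)
and \textsc{Section~\ref{sec:invariants}} (invariants).
\textsc{Section~\ref{sec:concl}} has some closing comments.

\section{The standard Cremona transformation}
\label{sec:cremona}

\begin{notation}
Put $\tau=x_1x_2x_3x_4$, so that $\crem_3$ is given by the cubic forms
$\hc=(\tau/x_1,\dots,\tau/x_4)$. For a rational map
$f\colon\Pj^3\dashrightarrow\Pj^N$, written without common factor, let
$\mult_pf$ be the least order of vanishing at $p$ of its components. For a
tetrahedron $T$ put
\[
  \mu_T(f)=\sum_{p\in T}\mult_pf .
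\]
\end{notation}

\begin{lemma}
\label{lem:cremona}
For every rational map $f\colon\Pj^3\dashrightarrow\Pj^N$,
\begin{equation}
  \deg(f\circ\crem_3)=3\deg f-\mu_{\Cale}(f),\qquad
  \mu_T(f\circ\crem_3)=\mu_T(f)\quad\text{for }T=\Calp,\Calq.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the tuple defining $f$, of degree $d$. The common zeros of $F$
contain no surface, and $\crem_3$ is an automorphism of the torus
$\{\tau\neq0\}$. Hence the greatest common divisor of the components of
$F\circ\hc$ is a monomial. The substitution $\hc$ turns
$\prod x_i^{\alpha_i}$ into $\prod x_i^{d-\alpha_i}$, and $d-\alpha_i$ is the
order of the former monomial at $e_i$. So the greatest common divisor is
$\prod x_i^{\mult_{e_i}f}$, which gives the first formula. At a point of
$\Calp\cup\Calq$ this monomial does not vanish, and $\crem_3$ is a local
isomorphism fixing the point. This gives the second.
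\end{proof}

\section{The Cremona-cubes group}
\label{sec:group}

Let $\langle x,x'\rangle=\sum x_ix_i'$. We identify a point of $\Calr$ with a
unit vector, $e_i$ or $\frac12(s_1,\dots,s_4)$, defined up to sign. Each
tetrahedron $T$ is then an orthonormal basis, and in this basis every point of
$\Calr\setminus T$ has all four coordinates equal to $\pm\frac12$.

\begin{lemma}
\label{lem:group}
Every $g\in\Calc$ permutes the three tetrahedra and is represented by a real
orthogonal matrix.
\end{lemma}

\begin{proof}
The first claim follows from collinearity, as in \cite{GG}. A line joining two
points of one tetrahedron $T$ contains no third point of $\Calr$, because the
points outside $T$ have no zero coordinate in the basis $T$. A line joining
points of different tetrahedra does contain a third. Indeed, a sign vector,
the vector obtained by changing its $i$-th sign, and $e_i$ give three
collinear points, and any two points from different tetrahedra belong to such
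a triple. Since $g$ permutes $\Calr$ and preserves lines, it permutes the
tetrahedra.

A matrix for $g$ therefore sends $e_i$ to $\lambda_ir_i$, where
$\{r_1,\dots,r_4\}$ is the tetrahedron $g\Cale$. The image
$[\sum\lambda_ir_i]$ of $[1:1:1:1]$ lies in $\Calr\setminus g\Cale$, so the
$\lambda_i$ agree up to sign. Divide the matrix by $\lambda_1$.
\end{proof}

From now on $g$ also denotes such a matrix, and $k\in\{1,2,3\}$ is the least
positive integer with $g^k\Cale=\Cale$. Thus
$|\langle g\rangle\cdot\Cale|=4k$.

\subsection{Twelve quadrics}

For $r\in\Calr$ define
\begin{equation}
  y_r(x)=4\langle r,x\rangle^2-\langle x,x\rangle .
\end{equation}
For a tetrahedron $T$, let $V_T$ be the span of the $y_r$ with $r\in T$. In
the coordinates $t_r=\langle r,x\rangle$, $r\in T$, we have
$y_r=4t_r^2-\sum_{a\in T}t_a^2$. So $\sum_{r\in T}y_r=0$, and $V_T$ is the
three-dimensional space spanned by the differences $t_a^2-t_b^2$. Its common
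zeros are the eight points of $\Calr\setminus T$. We shall also use the
quartics
\begin{equation}
\begin{gathered}
  D_1=(x_1^2-x_2^2)(x_3^2-x_4^2),\qquad D_2=(x_1^2-x_3^2)(x_4^2-x_2^2),\\
  D_3=(x_1^2-x_4^2)(x_2^2-x_3^2),
\end{gathered}
\end{equation}
which satisfy $D_1+D_2+D_3=0$.

\begin{lemma}
\label{lem:quadrics}
Let $g\in\Calc$.
\begin{enumerate}
\item For $r\in\Calr$ we have $y_{gr}\circ g=y_r$.
\item We have $y_r\circ\hc=-\tau y_r$ for $r\in\Calp$, and
$y_r\circ\hc=\tau y_r$ for $r\in\Calq$.
\item For each tetrahedron, the products
$\frac1{16}(y_a-y_b)(y_{a'}-y_{b'})$ given by its three splittings into pairs
$\{a,b\},\{a',b'\}$ are $D_1,D_2,D_3$ up to sign.
\item The matrix $g$ permutes $D_1,D_2,D_3$ up to sign, and
$D_i\circ\hc=\tau^2D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $g$ is orthogonal.

(2) For $r=\frac12(s_1,\dots,s_4)$ we have $y_r=2\sum_{i<j}s_is_jx_ix_j$. If
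$\{i,j,l,m\}=\{1,2,3,4\}$, then
\begin{equation}
\label{eq:monomials}
  (x_ix_j)\circ\hc=\tau\,x_lx_m,
\end{equation}
while $s_is_j=(s_1s_2s_3s_4)\,s_ls_m$.

(3) This is clear for $\Cale$. For $\Calq$, let $a,b=\frac12(1,1,\pm1,\pm1)$
and $a',b'=\frac12(1,-1,\pm1,\mp1)$, with the upper signs for $a$ and $a'$.
Then
\[
  y_a-y_b=4(x_1+x_2)(x_3+x_4),\qquad y_{a'}-y_{b'}=4(x_1-x_2)(x_3-x_4),
\]
and the product is $16D_1$. Permuting $x_2,x_3,x_4$ cyclically gives the other
two splittings. Changing the sign of $x_4$ gives the claim for $\Calp$.

(4) The first claim follows from (1), (3) and Lemma~\ref{lem:group}. The
second follows from (2), and from (3) applied to $\Calq$.
\end{proof}

\begin{remark}
The map $\crem_3\circ g$ equals $g^{-1}\circ(g\circ\crem_3)\circ g$, and the
two maps act in the same way on a $g$-stable tetrahedron other than $\Cale$.
Conjugation by $g$ preserves all the assertions of Theorem~\ref{thm:main}, so
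from now on $\Phi=g\circ\crem_3$.
\end{remark}

\section{The algebraic entropy and the confinement of singularities}
\label{sec:entropy}

Let $f\colon\Pj^3\dashrightarrow\Pj^N$ be any rational map. Clearly
$\mu_T(f\circ g)=\mu_{gT}(f)$. Applying Lemma~\ref{lem:cremona} to
$(f\circ g)\circ\crem_3=f\circ\Phi$ and to
$(f\circ\Phi)\circ\crem_3=f\circ g$, we get
\begin{align}
  \mu_{g\Cale}(f)&=3\deg f-\deg(f\circ\Phi),\label{eq:forward}\\
  \mu_{\Cale}(f\circ\Phi)&=3\deg(f\circ\Phi)-\deg f.\label{eq:backward}
\end{align}
The same lemma gives $\mu_T(f\circ\Phi)=\mu_{gT}(f)$ for $T\neq\Cale$. Since
$g\Cale,\dots,g^{k-1}\Cale$ differ from $\Cale$, it follows that
\begin{equation}
\label{eq:transport}
  \mu_{g\Cale}(f\circ\Phi^j)=\mu_{g^{j+1}\Cale}(f)\qquad\text{for }0\le j<k.
\end{equation}

\begin{proposition}
\label{prop:growth}
We have $d_n=3^n$ for $0\le n\le k$, and
\begin{equation}
\label{eq:recurrence}
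  3d_{n+k}-d_{n+k+1}=3d_{n+1}-d_n\qquad\text{for all }n\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:forward} and \eqref{eq:transport},
$3d_j-d_{j+1}=\mu_{g\Cale}(\Phi^j)=\mu_{g^{j+1}\Cale}(\Id)=0$ for $0\le j<k$.
By \eqref{eq:forward}, \eqref{eq:transport} and \eqref{eq:backward}, in this
order,
\[
  3d_{n+k}-d_{n+k+1}=\mu_{g\Cale}(\Phi^{n+k})=\mu_{\Cale}(\Phi^{n+1})
  =3d_{n+1}-d_n.\qedhere
\]
\end{proof}

The characteristic polynomial of \eqref{eq:recurrence} is
$z^{k+1}-3z^k+3z-1$. Its roots and the initial values give the degrees stated
in Theorem~\ref{thm:main}:
\[
\begin{array}{c|c|c|c}
  k&\text{polynomial}&d_0,\dots,d_k&d_n\\ \hline
  1&z^2-1&1,3&2-(-1)^n\\
  2&(z-1)^3&1,3,9&2n^2+1\\
  3&(z^2-1)(z^2-3z+1)&1,3,9,27&
    \frac85(\varphi^{2n}+\varphi^{-2n})-\frac15(-1)^n-2
\end{array}
\]

As $\crem_3$ is an automorphism of the torus, $\Phi$ can contract only the
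planes $H_i=\{x_i=0\}$. The next statement shows that confinement is late, in
the sense of Remark~\ref{rem:terms}, when $k=3$.

\begin{proposition}
For $1\le j\le k$, the map $\Phi^j$ contracts $H_i$ to the point $g^je_i$. The
map $\Phi^{k+1}$ sends $H_i$ birationally onto the plane $g(H_l)$, where
$e_l=g^ke_i$.
\end{proposition}

\begin{proof}
For a vector $u$ with exactly one zero entry, let $u^{-1}$ be obtained by
inverting the other three. If $u_i=0$, then $\crem_3$ exchanges
$[u+\varepsilon e_i]$ and $[e_i+\varepsilon u^{-1}]$.

Write $\Phi^j=\psi_j\circ\crem_3$ with $\psi_j=\Phi^{j-1}\circ g$. For
$j\le k$ the points $ge_i,\dots,g^{j-1}e_i$ lie in $\Calp\cup\Calq$, so
$\psi_j$ is a local isomorphism taking $e_i$ to $g^je_i$. Letting
$\varepsilon\to0$ proves the first claim. Let $L$ be the differential of
$\psi_k$ at $e_i$, in the charts $x_i=1$ and $x_l=1$. For general $u$ with
$u_i=0$ we have
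\[
  \Phi^k[u+\varepsilon e_i]=[e_l+\varepsilon v],\qquad
  v_l=0,\quad v=L(u^{-1})+O(\varepsilon),
\]
and so $\Phi^{k+1}[u+\varepsilon e_i]=g[v^{-1}+\varepsilon e_l]$. Hence
$\Phi^{k+1}$ restricts on $H_i$ to $[u]\mapsto g[(L(u^{-1}))^{-1}]$. This is
birational onto $g(H_l)$, because $L$ is invertible.
\end{proof}

\section{Covariant linear systems}
\label{sec:covariants}

Let $V$ be a space of forms of degree $2m$ such that $F\mapsto F\circ g$ and
$F\mapsto\tau^{-m}(F\circ\hc)$ are automorphisms of $V$. Since $\Phi^{-1}$ is
given by $\hc\circ g^{-1}$, the linear system $\Pj V$ is covariant, with
$D=m\,g(H_1+\dots+H_4)$. We exhibit such a space in each case.

\subsection{Case \textit{(A)}}
The tetrahedron $T=\Calr\setminus(\langle g\rangle\cdot\Cale)$ is $g$-stable
and differs from $\Cale$. By Lemma~\ref{lem:quadrics}(1) and (2) we can take
$V=V_T$, which gives a net of quadrics.

\subsection{Case \textit{(B)}}
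Take the quadratic forms vanishing on $\Cale$, that is, the span of the six
monomials $x_ix_j$ with $i<j$. It is $g$-stable because $g\Cale=\Cale$, and
the second condition is \eqref{eq:monomials}. The linear system has dimension
five.

\subsection{Case \textit{(C)}}
By Lemma~\ref{lem:quadrics}(4) we can take the span of $D_1,D_2,D_3$. This
gives a desmic pencil, since each $D_i$ is a product of four independent
linear forms. By Lemma~\ref{lem:quadrics}(3) its members are singular at all
the points of $\Calr$.

\section{Construction of the invariants}
\label{sec:invariants}

For a tetrahedron $T$, consider the map
\begin{equation}
  \pi_T=[y_r]_{r\in T}\colon\Pj^3\dashrightarrow
  \Pi_T=\Bigl\{\sum_{r\in T}y_r=0\Bigr\}\cong\Pj^2 .
\end{equation}
In the coordinates $t_r$, it is the squaring map $[t_r]\mapsto[t_r^2]$
followed by the projection from $[1:1:1:1]$. So it is dominant, and the
closure $C_T$ of a general fibre is the preimage of a general line through
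$[1:1:1:1]$. Thus $C_T$ is the intersection of two general quadrics of $V_T$,
and it contains $\Calr\setminus T$. It is smooth at these eight points, where
squaring is a local isomorphism, and smooth elsewhere by Bertini's theorem. A
complete intersection curve is connected, so $C_T$ is an irreducible curve of
degree four.

The following lemma is needed only to show that we find all the invariants.

\begin{lemma}
\label{lem:bezout}
If $\Calr\setminus T\subseteq\langle g\rangle\cdot\Cale$, then every invariant
of $\Phi$ is constant on $C_T$.
\end{lemma}

\begin{proof}
Regard an invariant $R=F_1/F_2$, in lowest terms, as a map to $\Pj^1$ of
degree $d$. By \eqref{eq:forward} we have $\mu_{g\Cale}(R)=2d$. By
\eqref{eq:transport} the same holds for every tetrahedron in the orbit of
$\Cale$. So the multiplicities of $R$ on $\Calr\setminus T$ add up to $4d$.

Since $C_T$ is general, we can choose $p\in C_T\setminus\Calr$ with
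$F_2(p)\neq0$. The form $F_1-R(p)F_2$ has degree $d$. On $C_T$ it has at least
$4d$ zeros in $\Calr\setminus T$, counted with multiplicity, and one more at
$p$. By B\'ezout's theorem it vanishes identically on $C_T$.
\end{proof}

\subsection{Case \textit{(A)}}

Let $T=\Calr\setminus(\langle g\rangle\cdot\Cale)$. Since $\crem_3$ fixes $T$
pointwise, $\Phi$ and $g$ induce the same permutation $\sigma$ of $T$. Let
$\sigma$ act on $\Pi_T$ by permuting the coordinates.

\begin{proposition}
\label{prop:invA}
The invariants of $\Phi$ are exactly the functions $\rho\circ\pi_T$, where
$\rho\in\C(\Pi_T)$ is fixed by $\sigma$. In particular, at most two of them
are independent. With $w_m=\sum_{r\in T}y_r^m$, two independent invariants are
\begin{equation}
  I_1=\frac{w_3^2}{w_2^3},\qquad I_2=\frac{w_4}{w_2^2}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:quadrics}(1) and (2) give
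$y_{\sigma r}\circ g\circ\hc=\pm\tau y_r$, with the same sign for all
$r\in T$. Hence
\[
  \pi_T\circ\Phi=\sigma\circ\pi_T,
\]
and $\rho\circ\pi_T$ is an invariant if and only if $\rho\circ\sigma=\rho$.
Any invariant $R$ has this form: by Lemma~\ref{lem:bezout}, the image of
$(\pi_T,R)$ projects generically injectively, hence birationally, onto
$\Pi_T$. Finally, the power sums of degrees $2,3,4$ in four variables with sum
zero are algebraically independent. As $\pi_T$ is dominant, the invariants
$I_1$ and $I_2$ are independent.
\end{proof}

\subsection{Case \textit{(B)}}

\begin{proposition}
The map $\Phi$ has finite order and three independent invariants.
\end{proposition}

\begin{proof}
The orthogonal matrix $g$ preserves $\Cale$, so it is a signed permutation
matrix. It therefore has finite order and commutes with the involution
$\crem_3$. Hence $\Phi$ has finite order $N$. Every $u\in\C(\Pj^3)$ is a root
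of $\prod_{j=1}^{N}(z-u\circ\Phi^j)$, whose coefficients are invariants. So
the field of invariants has transcendence degree three.
\end{proof}

\subsection{Case \textit{(C)}}

\begin{proposition}
The function
\begin{equation}
  J=\frac{(D_1^2+D_2^2+D_3^2)^3}{(D_1D_2D_3)^2}
\end{equation}
is a non-constant invariant of $\Phi$, and every invariant is functionally
dependent on it.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quadrics}(4), both $g$ and $\crem_3$ preserve $J$. It is not
constant, since it has a pole along $x_1=x_2$.

Suppose that an invariant $R$ is independent of $J$. Near a general point, the
common level set of $R$ and $J$ through that point is a smooth curve. Since
$\langle g\rangle\cdot\Cale=\Calr$, Lemma~\ref{lem:bezout} shows that both
functions are constant on the curves $C_{\Cale}$ and $C_{\Calp}$ through the
point. These two irreducible curves then share a germ, so they are equal. This
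curve contains $(\Calr\setminus\Cale)\cup(\Calr\setminus\Calp)=\Calr$, and in
particular three collinear points. Being an intersection of quadrics, it
contains the line through them. This is impossible for an irreducible curve of
degree four.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Conclusions}
\label{sec:concl}

The three cases of the theorem are governed by the single integer $k$: the
degrees satisfy \eqref{eq:recurrence}, and there are exactly $4-k$ independent
invariants. The invariants $I_1$, $I_2$ and $J$ do not depend on the
particular element $g$, once the tetrahedron $T$ is given in case
\textit{(A)}. Up to a constant factor, $J$ is the $j$-invariant of the four
numbers $x_1^2,\dots,x_4^2$. This reflects the classical description of the
desmic surfaces as level sets of their cross-ratio (see \cite{Manivel}).

The price of this uniformity is that our invariants can have higher degree
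than those tabulated in \cite{GG}. In case \textit{(A)} nothing is lost,
because Proposition~\ref{prop:invA} describes the whole field of invariants.
We have not reconstructed the spaces of initial values of \cite{GG}, which the
theorem does not require.

\end{document}
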